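\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\title{Resultants and the slopes of sweeping families of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Deopurkar and Patel showed that the largest slope of a curve through a
  general point of the trigonal locus in $\ol M_g$ is $7+6/g$ for even $g$
  and $7+20/(3g+1)$ for odd $g$. We give a short proof, with the same
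  excluded divisor. The upper bound comes from applying resultants to the
  multiplication of differentials in degrees two and three. It requires no
  information about the singular fibers.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{slope} of a complete curve $B$ in the moduli space $\ol M_g$ is the
ratio $\delta/\lambda$ of the degrees on $B$ of the boundary class and the
Hodge class. A curve of slope greater than $s$ lies in the stable base locus
of $s\lambda-\delta$. These are the divisors that define the log canonical
models of $\ol M_g$, and the study of their base loci raises the following
question.

\begin{question}
  How large can the slope be for a curve that lies in a given subvariety of
  $\ol M_g$ and passes through a general point of it?
\end{question}

For the hyperelliptic locus, Cornalba and Harris \cite{CH} found the answer
$8+4/g$. For the trigonal locus in even genus, the answer $7+6/g$ was
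conjectured in the work of Stankova-Frenkel \cite{SF}. It was proved by Barja
and Stoppino \cite{BS} and by Fedorchuk and Jensen \cite{FJ}, in both cases
from Kempf's semistability theorem applied to the scroll $\P^1\times\P^1$. In
odd genus the scroll is unstable \cite[Proposition~3.1]{FJ}, and those
arguments do not apply. Deopurkar and Patel \cite{DP} answered the question for
trigonal curves of both parities. As far as we know, theirs has remained the
only proof in odd genus.

The purpose of this article is to give a simpler proof of their theorem. Let
$T_g\subset M_g$ be the locus of smooth trigonal curves and $\ol T_g$ its
closure in $\ol M_g$. For even $g$, let $D\subset T_g$ be the \emph{Maroni
divisor}, formed by the curves whose scroll is not $\P^1\times\P^1$. For odd
$g$, let $D\subset T_g$ be the \emph{tangency divisor}, the closure of the set
of curves whose scroll is $\F_1$ and which meet its directrix
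non-transversely.

\begin{theorem}[Deopurkar--Patel]\label{thm:main}
  Let $g\geq4$. Put $s_g=7+6/g$ if $g$ is even and $s_g=7+20/(3g+1)$ if $g$
  is odd.
  \begin{enumerate}
  \item\label{curve} Complete curves in $\ol T_g$ of slope $s_g$ sweep out a
    dense open subset of $\ol T_g$.
  \item\label{bound} Every irreducible complete curve in $\ol T_g$ that meets
    $T_g\setminus D$ has slope at most $s_g$. Consequently, curves of larger
    slope do not sweep out $\ol T_g$.
  \end{enumerate}
\end{theorem}

For \eqref{curve} we use the families of \cite{DP}, and read off their slopes
from two split vector bundles. The new argument is for \eqref{bound}. In
\cite{DP}, this part is deduced from the class of $D$ on a space of twisted
admissible covers. Finding that class takes a list of the boundary divisors,
Riemann--Roch on stacks, twenty types of test curves, and a proof that they
meet the boundary at general points. We use none of these, and no stability
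theorem. We also do not recover the boundary coefficients of $D$, which are
additional information in \cite{DP}.

The article is arranged as follows. Section~\ref{sec:scroll} describes the
pluricanonical forms on a trigonal curve as polynomials.
Section~\ref{sec:resultant} proves an inequality for vector bundles on a curve
and applies it to a family of trigonal curves. Sections~\ref{sec:curve}
and~\ref{sec:bound} prove parts \eqref{curve} and \eqref{bound}.

The step that handles odd genus is the use of cubic differentials. The scroll
cuts the Hodge bundle into a subbundle and a quotient; let $a$ and $b$ be their
ratios of degree to rank. Products of two differentials give the desired bound
when $a\leq 2b$. Products of three give it when $a\geq 2b$. Transversality to
the directrix enters through one fact: a squarefree polynomial that divides
$h^3$ divides $h$.

Several ingredients have precedents. The principle that an invariant which is
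non-zero on the generic fiber yields an inequality of degrees is that of
\cite{CH}. Our invariants are the classical multihomogeneous resultants
\cite{GKZ}; Fedorchuk and Jensen use an invariant of a similar kind for Petri
general curves \cite[Theorem~2.1]{FJ}. Our filtration comes from the
one-parameter subgroup with which they destabilize the scroll. Estimating
$\deg\pi_*\omega^2$ by multiplying the steps of a filtration of the Hodge
bundle is also a known technique, used with the Harder--Narasimhan filtration
by Lu and Zuo \cite{LZ} among others.

The ground field $k$ is algebraically closed of characteristic zero. Trigonal
curves are understood to be non-hyperelliptic. Projective bundles parametrize
rank one quotients. We write $R_d$ for the space of binary forms of degree $d$
over the field at hand, and $\mu(A)=\deg A/\rk A$ for a vector bundle $A$ on a
curve. A complete irreducible curve in $\ol M_g$ that meets $M_g$ has
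$\lambda>0$, because $\delta\geq0$ on it and $12\lambda-\delta$ is ample.

\section{Trigonal curves and their scrolls}\label{sec:scroll}

We begin with the classical facts that we need \cite{Maroni,MS}; see also
\cite[Remark~3.1]{BS}. Write
\[ g=2n-e,\qquad e\in\{0,1\},\qquad n\geq 2+e. \]
Let $\phi\colon C\to\P^1$ be a smooth connected triple cover of genus $g$. The
kernel $G$ of the trace $\phi_*\omega_C\to\omega_{\P^1}$ has rank $2$ and
degree $g-2$. The curve $C$ embeds in its \emph{scroll} $\P G$ as a divisor of
class $H-K_{\P G}$, where $H$ is the tautological class. The cover is
\emph{balanced} if $G\cong O(n-1)\oplus O(n-1-e)$. The stack of all these
covers is smooth and irreducible. The unbalanced covers form a divisor in it if
$g$ is even, and a closed subset of codimension at least two if $g$ is odd.

From now on, let
\[ S=\P\bigl(O(n-1)\oplus O(n-1-e)\bigr)\cong\F_e. \]
Let $x,y$ be the fiber coordinates given by the two summands, $F$ the class of
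a fiber, and $\Sigma$ the section $x=0$. For $e=1$, this section is the
directrix. The classes
\[ H=\Sigma+(n-1)F \quad\text{and}\quad H-K_S=3H-(g-4)F=3\Sigma+(n+1+e)F \]
are very ample \cite[V.2.18]{Hartshorne}. We have
\[
  H^0(S,mH)=\bigoplus_{i+j=m}R_{d(i,j)}\,x^iy^j,
  \qquad d(i,j)=i(n-1)+j(n-1-e),
\]
and a member of $|H-K_S|$ has an equation
\[ f=f_0y^3+f_1xy^2+f_2x^2y+f_3x^3,\qquad \deg f_i=n+1+(i-2)e. \]
For odd $g$, the curve $f=0$ is transverse to the directrix exactly when the
form $f_0$, of degree $n-1$, is squarefree.

\begin{proposition}\label{prop:forms}
  Let $C=\{f=0\}$ be any member of $|H-K_S|$, over any extension of $k$. Then
  $\omega_C\cong O_C(H)$. The restriction $H^0(S,mH)\to H^0(C,\omega_C^m)$ is
  bijective for $m=1,2$. For $m=3$ it is surjective with kernel $fR_{g-4}$.
\end{proposition}
\begin{proof}
  The first claim is adjunction. The kernel of $O_S(mH)\to O_C(mH)$ is
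  $O_S((m-3)H+(g-4)F)$. For $m=1$ this is $\omega_S$, and for $m=2$ it has
  degree $-1$ on the fibers of $S$; in both cases $H^0=H^1=0$. For $m=3$ it is
  the pullback of $O_{\P^1}(g-4)$, so $H^0=R_{g-4}$ and $H^1=0$.
\end{proof}

The next proposition serves only to match our hypotheses with the divisor $D$
of \cite{DP}.

\begin{proposition}\label{prop:divisor}
  A curve in $T_g\setminus D$ is balanced. If $g$ is odd, its form $f_0$ is
  squarefree.
\end{proposition}
\begin{proof}
  The only point to check is that an unbalanced cover of odd genus is a limit
  of balanced covers tangent to the directrix. Work on a small affine \'etale
  neighborhood $U$ of it in the stack of covers. For each cover, $G(1-n)$ has
  Euler characteristic $1$, and its $H^1$ vanishes exactly when the cover is
  balanced. So the cohomology of these bundles is computed, compatibly with
  base change, by a matrix $O_U^{N+1}\to O_U^N$ that has full rank exactly at
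  the balanced covers. Its signed maximal minors form an element of its kernel,
  hence a section of $\omega\otimes\phi^*O(1-n)$ on the family. This section is
  a non-zero multiple of $x$ on each balanced cover and is zero on each
  unbalanced one.

  The norm of this section along $\phi$ is a binary form of degree $n-1\geq2$
  over $U$. It is a non-zero multiple of $f_0$ at the balanced covers and zero
  at the others. Its discriminant therefore vanishes exactly at the tangent
  covers and the unbalanced covers. Every component of this zero locus has
  codimension one, while the unbalanced covers have codimension at least two.
  Hence the tangent covers are dense in it.
\end{proof}

\section{Estimating degrees by resultants}\label{sec:resultant}

In this section, $B$ is a smooth connected projective curve. All our estimates
are instances of the following inequality.

\begin{proposition}\label{prop:resultant}
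  Let $A_1,\dots,A_l,W$ be vector bundles on $B$ of positive ranks
  $r_1,\dots,r_l,w$, with $w-1=\sum(r_i-1)$. Let $q\geq1$, and let
  \[ \psi\colon \Sym^qA_1\otimes\dots\otimes\Sym^qA_l\to W \]
  be a homomorphism. Suppose that, over the geometric generic point of $B$, we
  have $\psi(v_1^q\otimes\dots\otimes v_l^q)\neq0$ whenever all the $v_i$ are
  non-zero. Then
  \[ \mu(W)\geq q\bigl(\mu(A_1)+\dots+\mu(A_l)\bigr). \]
\end{proposition}
\begin{proof}
  View $V=\Hom(\bigotimes\Sym^qk^{r_i},k^w)$ as the space of $w$-tuples of
  forms of multidegree $(q,\dots,q)$ on $P=\prod\P^{r_i-1}$. Note that
  $\dim P=w-1$. The pairs $(p,h)\in P\times V$ with $h(p)=0$ form a vector
  bundle over $P$, whose total space is irreducible of dimension $\dim V-1$.
  Its projection to $V$ is proper and has a non-empty finite fiber: take $w-1$
  general forms together with the zero form. Thus the tuples with a common zero
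  form an irreducible hypersurface in $V$. Its equation is the resultant
  $\Res$, a homogeneous polynomial of some degree $\rho>0$.

  The group $\GL_w\times\prod\GL_{r_i}$ preserves this hypersurface. It
  therefore multiplies $\Res$ by a character, which is a product of integer
  powers of the determinants. Testing on scalar matrices shows that the
  exponents are $\rho/w$ and $-q\rho/r_i$. Hence the functions $\Res(\psi)$,
  computed in local frames, glue to a regular section of
  \[ (\det W)^{\rho/w}\otimes\bigotimes_i(\det A_i)^{-q\rho/r_i}. \]
  By hypothesis this section is non-zero. So the degree of the line bundle,
  which is $\rho\bigl(\mu(W)-q\sum\mu(A_i)\bigr)$, is non-negative.
\end{proof}

Let $\pi\colon X\to B$ be a family of stable curves of genus $g$. Set
$E_m=\pi_*\omega_{X/B}^m$ and $\lambda_m=\deg E_m$. Mumford's formula
$\lambda_m=\lambda+\binom m2(12\lambda-\delta)$
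\cite[Theorem~5.10]{Mumford} gives
\begin{equation}\label{eq:mumford}
  \lambda_1=\lambda,\qquad \lambda_2=13\lambda-\delta,\qquad
  \lambda_3=37\lambda-3\delta.
\end{equation}

Assume now that the generic fiber of $\pi$ is a smooth member $C=\{f=0\}$ of
$|H-K_S|$ over $k(B)$. By Proposition~\ref{prop:forms}, sections of
$\omega_C^m$ for $1\leq m\leq3$ are represented by polynomials in $x$ and $y$.
Let $E_m^{\leq j}\subset E_m$ be the sheaf of sections whose restriction to $C$
has a representative of degree at most $j$ in $y$. This subsheaf is saturated,
since it is defined by a linear condition at the generic point. So the
quotients
\[ Q_{ij}=E_{i+j}^{\leq j}\big/E_{i+j}^{\leq j-1}
   \qquad (i,j\geq0,\ 1\leq i+j\leq3) \]
are vector bundles on $B$, and
\begin{equation}\label{eq:sum}
  \lambda_m=\sum_{i+j=m}\rk(Q_{ij})\,\mu(Q_{ij}).
\end{equation}
Multiplication of differentials sends $E_m^{\leq j}\otimes E_{m'}^{\leq j'}$
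into $E_{m+m'}^{\leq j+j'}$. It therefore induces maps
$Q_{ij}\otimes Q_{i'j'}\to Q_{i+i',j+j'}$ on all of $B$.

Since $C$ is irreducible, $f_0\neq0$. Every non-zero element of $fR_{g-4}$ thus
has degree $3$ in $y$. By Proposition~\ref{prop:forms}, the generic fiber of
$Q_{ij}$ is
\begin{equation}\label{eq:generic}
  R_{d(i,j)}\quad\text{if }(i,j)\neq(0,3),\qquad\qquad
  R_{d(0,3)}/f_0R_{g-4}\quad\text{if }(i,j)=(0,3),
\end{equation}
and on these spaces the induced maps are multiplication of binary forms. Put
\[ a=\mu(Q_{10}),\qquad b=\mu(Q_{01}). \]

\begin{proposition}\label{prop:pieces}
  For $(i,j)\neq(0,3)$, we have $\mu(Q_{ij})\geq ia+jb$. If $g$ is odd and
  $f_0$ is squarefree, this also holds for $(i,j)=(0,3)$.
\end{proposition}
\begin{proof}
  For $(i,j)\neq(0,3)$, apply Proposition~\ref{prop:resultant} with $q=1$ to
  \[ Q_{10}^{\otimes i}\otimes Q_{01}^{\otimes j}\to Q_{ij}. \]
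  The condition on ranks is the identity $d(i,j)=i\,d(1,0)+j\,d(0,1)$. The other
  condition holds because a product of non-zero binary forms is non-zero.

  For the last case, apply Proposition~\ref{prop:resultant} with $l=1$ and
  $q=3$ to $\Sym^3Q_{01}\to Q_{03}$. Over the geometric generic point, the map
  to be examined is
  \[ R_{n-2}\to R_{3n-6}/f_0R_{2n-5},\qquad h\mapsto h^3. \]
  Both spaces have dimension $n-1$. If the squarefree form $f_0$ divides $h^3$,
  then it divides $h$. As $\deg f_0=n-1$, this forces $h=0$.
\end{proof}

\section{Sweeping families}\label{sec:curve}

This section proves Theorem~\ref{thm:main}~\eqref{curve}, using the families
introduced in \cite[Section~4]{DP}. Let $B=\P^1$. Over $\P^1\times B$, form
\[ Y=\P\bigl(O(n-1,1+e)\oplus O(n-1-e,1)\bigr), \]
with tautological class $\xi$. The projection $p\colon Y\to B$ is a locally
trivial bundle with fiber $S$, on which $\xi$ restricts to $H$. Set
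\[ L=O_Y(\xi)\otimes\omega_{Y/B}^{-1}=O_Y(3\xi)\otimes O(4-g,-2-e), \]
and let $X\subset Y$ be the zero locus of a general section of $L$.

\begin{proposition}\label{prop:sweep}
  The map $\pi\colon X\to B$ is a family of stable curves. These families sweep
  out a dense open subset of $\ol T_g$, and for $m=1,2$ they satisfy
  \begin{equation}\label{eq:split}
    E_m\cong\bigoplus_{i+j=m}R_{d(i,j)}\otimes O_B\bigl((1+e)i+j\bigr).
  \end{equation}
\end{proposition}
\begin{proof}
  The bundle $p_*L=\bigoplus_{i=0}^3R_{n+1+(i-2)e}\otimes O_B(1+(i-1)e)$ is
  globally generated. So for every $t\in B$, restriction to the fiber over $t$
  is a surjection
  \begin{equation}\label{eq:eval}
    H^0(Y,L)\to H^0(S,H-K_S).
  \end{equation}
  In characteristic zero, a general pencil in a very ample linear system on a
  smooth surface has at worst nodal members \cite{Katz}. The members of
  $|H-K_S|$ that are worse than nodal thus form a closed set of codimension at
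  least two. By \eqref{eq:eval}, for each $t$, the sections of $L$ that vanish
  on the fiber over $t$ or cut out such a member on it have codimension at
  least two. Since $\dim B=1$, all fibers of a general $X$ are at worst nodal
  curves. They are connected because $H-K_S$ is ample, and stable because
  their dualizing sheaf $O(H)$ is ample.

  The surjection \eqref{eq:eval} also shows that, as $X$ varies, its fiber over
  a fixed $t$ fills a dense open subset of $|H-K_S|$. A general trigonal curve
  is balanced, so the families sweep out a dense open subset of $\ol T_g$.

  Finally, adjunction gives $\omega_{X/B}=O_X(\xi)$. For $m=1,2$, the
  restriction $p_*O_Y(m\xi)\to E_m$ is an isomorphism on each fiber by
  Proposition~\ref{prop:forms}. This is \eqref{eq:split}.
\end{proof}

\subsection{Even genus}
By \eqref{eq:split}, $E_1=O(1)^{\oplus g}$ and $E_2=O(2)^{\oplus(3g-3)}$. Thus
$\lambda=g$, and \eqref{eq:mumford} gives $\delta=13g-(6g-6)=7g+6$. The slope
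is $7+6/g$.

\subsection{Odd genus}
Here $g=2n-1$, and \eqref{eq:split} gives
\[ \lambda=2n+(n-1)=3n-1,\qquad \lambda_2=4(2n-1)+3(2n-2)+2(2n-3)=18n-16. \]
Thus $\delta=13\lambda-\lambda_2=21n+3$. The slope is
$(21n+3)/(3n-1)=7+20/(3g+1)$.

\section{The upper bound}\label{sec:bound}

This section proves Theorem~\ref{thm:main}~\eqref{bound}. Take an irreducible
complete curve in $\ol T_g$ that meets the open set $T_g\setminus D$. By
Proposition~\ref{prop:divisor}, its geometric generic point corresponds to a
smooth member of $|H-K_S|$, with $f_0$ squarefree if $g$ is odd. Choose a
smooth connected finite cover $B$ of the curve that carries a family of stable
curves, and over whose function field the embedding of the generic fiber in $S$
is defined. Passing to $B$ does not change the slope, and
Proposition~\ref{prop:pieces} applies to this family. Below we insert its
inequalities and the ranks given by \eqref{eq:generic} into \eqref{eq:sum}.

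\subsection{Even genus}
Here $g=2n$. We have $\lambda=n(a+b)$ and
\[
  13\lambda-\delta=\lambda_2\geq(2n-1)\bigl(2a+(a+b)+2b\bigr)
  =\Bigl(6-\frac6g\Bigr)\lambda.
\]
Hence $\delta\leq(7+6/g)\lambda$.

\subsection{Odd genus}
Here $g=2n-1$. We have $\lambda=na+(n-1)b$ and
\begin{align*}
  \lambda_2&\geq(2n-1)(2a)+(2n-2)(a+b)+(2n-3)(2b)\\
           &=(6n-4)a+(6n-8)b,\\
  \lambda_3&\geq(3n-2)(3a)+(3n-3)(2a+b)+(3n-4)(a+2b)+(n-1)(3b)\\
           &=(18n-16)a+(12n-14)b.
\end{align*}
We must show that
\[ \Theta=(3n-1)(s_g\lambda-\delta)=(21n+3)\lambda-(3n-1)\delta \]
is non-negative. Eliminating $\delta$ in the two ways offered by
\eqref{eq:mumford} and substituting the estimates above, we get
\begin{align*}
  \Theta&=(3n-1)\lambda_2-(18n-16)\lambda\ \geq\ (2n-4)(2b-a),\\
  3\Theta&=(3n-1)\lambda_3-(48n-46)\lambda\ \geq\ (2n-4)(3n-4)(a-2b).
\end{align*}
Since $n\geq3$, at least one of the two right-hand sides is non-negative. Hence
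$\Theta\geq0$, and Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BS}
M.~A. Barja and L.~Stoppino,
Slopes of trigonal fibred surfaces and of higher dimensional fibrations,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 8 (2009), 647--658.
arXiv:0811.3305.

\bibitem{CH}
M.~Cornalba and J.~Harris,
Divisor classes associated to families of stable varieties, with applications
to the moduli space of curves,
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 21 (1988), 455--475.

\bibitem{DP}
A.~Deopurkar and A.~Patel,
Sharp slope bounds for sweeping families of trigonal curves,
arXiv:1211.2827 (2012).

\bibitem{FJ}
M.~Fedorchuk and D.~Jensen,
Stability of 2nd Hilbert points of canonical curves,
\emph{Int. Math. Res. Not. IMRN} (2012). arXiv:1111.5339.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
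Birkh\"auser, 1994.

\bibitem{Hartshorne}
R.~Hartshorne,
\emph{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Katz}
N.~M. Katz,
Pinceaux de Lefschetz: th\'eor\`eme d'existence,
Expos\'e XVII in \emph{SGA 7 II}, Lecture Notes in Mathematics 340, Springer,
1973.

\bibitem{LZ}
X.~Lu and K.~Zuo,
On the slope conjecture of Barja and Stoppino for fibred surfaces,
arXiv:1504.06276 (2015).

\bibitem{Maroni}
A.~Maroni,
Le serie lineari speciali sulle curve trigonali,
\emph{Ann. Mat. Pura Appl. (4)} 25 (1946), 341--354.

\bibitem{MS}
G.~Martens and F.-O. Schreyer,
Line bundles and syzygies of trigonal curves,
\emph{Abh. Math. Sem. Univ. Hamburg} 56 (1986), 169--189.

\bibitem{Mumford}
D.~Mumford,
Stability of projective varieties,
\emph{Enseign. Math. (2)} 23 (1977), 39--110.

\bibitem{SF}
Z.~E. Stankova-Frenkel,
Moduli of trigonal curves,
\emph{J. Algebraic Geom.} 9 (2000), 607--662.

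\end{thebibliography}

\end{document}
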